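\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}

\title[Concavity of Robin solutions]{A Short Proof of Concavity for Robin Solutions on $C^{2,\beta}$ Uniformly Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Ye and Zhang showed that, for large Robin parameter, the Robin torsion function of a uniformly convex $C^{3,1}$ domain is strictly $\frac12$-concave and its first Robin eigenfunction is strictly log-concave. We give a short proof, which needs only a $C^{2,\beta}$ boundary. It rests on a Schauder estimate that is uniform in the parameter, and which we deduce from the classical estimates by a maximum principle for a first order operator. The same estimate gives convergence to the Dirichlet solutions in $C^{2,\beta}$, at the rate found by Ye and Zhang, on every bounded $C^{3,\beta}$ domain.
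\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Robin problems; torsion function; first eigenfunction; concavity; Schauder estimates.

\noindent\textbf{2020 MSC.} 35E10, 35B45, 35B40, 35J25.

\section{Introduction}

On a bounded convex domain, the two model solutions of the Dirichlet problem for the Laplacian become concave after a change of the dependent variable. The logarithm of the first eigenfunction is concave by Brascamp and Lieb \cite{BL}. The square root of the torsion function is concave by Makar-Limanov \cite{ML} in the plane and by Kennington \cite{Ken} in general. Such results can be reached by two-point maximum principles, as in Korevaar \cite{Kor}. The constant rank theorems of Caffarelli and Friedman \cite{CaF} and Korevaar and Lewis \cite{KL} then show that the Hessians are definite.

We are concerned with the Robin versions of these results. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with outer unit normal $\nu$. For $\alpha>0$, the Robin torsion function and the first Robin eigenfunction are the positive solutions of
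\[
\begin{cases}
-\Delta u^{T,\alpha}=1&\text{in }\Omega,\\
\partial_\nu u^{T,\alpha}+\alpha u^{T,\alpha}=0&\text{on }\pO,
\end{cases}
\qquad
\begin{cases}
-\Delta u^{E,\alpha}=\lambda^\alpha u^{E,\alpha}&\text{in }\Omega,\\
\partial_\nu u^{E,\alpha}+\alpha u^{E,\alpha}=0&\text{on }\pO.
\end{cases}
\]
Their Dirichlet counterparts are written $u^{T,D}$, $u^{E,D}$ and $\lambda^D$. Both eigenfunctions have norm one in $L^2(\Omega)$.

Andrews, Clutterbuck and Hauer \cite{ACH} found convex domains on which $u^{E,\alpha}$ is not log-concave for small $\alpha$. They conjectured that log-concavity holds on any bounded convex domain once $\alpha$ is large. Crasta and Fragal\`a \cite{CF} confirmed this, together with the $\frac12$-concavity of $u^{T,\alpha}$, on uniformly convex $C^m$ domains with $\lfloor m-n/2\rfloor\ge4$, and asked whether less regularity suffices. Ye and Zhang \cite{YZ} lowered the assumption to $C^{3,1}$ in all dimensions.

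Our purpose is to give a short proof of the theorems of Ye and Zhang. It applies to a larger class of domains. We fix $\beta\in(0,1)$, and refer to Section~\ref{ss:not} for the precise meaning of a $C^{k,\beta}$ bound.

\begin{theorem}[Robin torsion]\label{thm:T}
Suppose that $\Omega$ is convex, has $C^{2,\beta}$ bound $K$, and has principal curvatures at least $\kappa_0>0$. There are $\alpha_0,c>0$, depending only on $n,\beta,K,\kappa_0$, such that
\[
D^2\bigl(-\sqrt{u^{T,\alpha}}\bigr)\ge cI\quad\text{in }\Omega\qquad\text{for all }\alpha\ge\alpha_0.
\]
\end{theorem}

\begin{theorem}[First Robin eigenfunction]\label{thm:E}
Under the same assumptions, and with the same dependence of $\alpha_0$ and $c$,
\[
D^2\bigl(-\log u^{E,\alpha}\bigr)\ge cI\quad\text{in }\Omega\qquad\text{for all }\alpha\ge\alpha_0.
\]
\end{theorem}

The proof in \cite{YZ} goes through a rate of convergence to the Dirichlet solutions. Ours does not use a rate, but it recovers one with little extra work. No convexity is assumed here.

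\begin{theorem}[Convergence rates]\label{thm:rate}
If $\Omega$ has $C^{3,\beta}$ bound $K$, there are $\alpha_1,C>0$, depending only on $n,\beta,K$, such that for $\alpha\ge\alpha_1$
\begin{align}
\|u^{T,\alpha}-u^{T,D}\|_{C^{2,\beta}(\Ob)}&\le C\alpha^{-1},\label{eq:rateT}\\
\|u^{E,\alpha}-u^{E,D}\|_{C^{2,\beta}(\Ob)}+|\lambda^\alpha-\lambda^D|&\le C\alpha^{-1}.\label{eq:rateE}
\end{align}
\end{theorem}

A $C^{3,1}$ bound controls the $C^{3,1/2}$ bound. Hence the case $\beta=\frac12$ contains the two concavity theorems and the two convergence theorems of \cite{YZ}, including the dependence of the constants.

\subsection{Outline of the proof}
Everything follows from one linear estimate.

\begin{theorem}[Uniform Schauder estimate]\label{thm:S}
If $\Omega$ has $C^{2,\beta}$ bound $K$, there are $\alpha_*,C\ge1$, depending only on $n,\beta,K$, with the following property. Let $\alpha\ge\alpha_*$ and $g\in C^{2,\beta}(\pO)$, and let $u\in C^{2,\beta}(\Ob)$ satisfy $\partial_\nu u+\alpha u=g$ on $\pO$. Then
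\[
\|u\|_{C^{2,\beta}(\Ob)}\le C\bigl(\|\Delta u\|_{C^{0,\beta}(\Ob)}+\alpha^{-1}\|g\|_{C^{2,\beta}(\pO)}\bigr).
\]
\end{theorem}

To prove it, we extend $\nu$ to a harmonic vector field $X$, and so extend the Robin boundary operator to all of $\Ob$:
\[
Bv=v+\eps\langle X,Dv\rangle,\qquad\eps=\alpha^{-1}.
\]
Since $X$ points outward, $Bv$ controls $v$ in H\"older norm, uniformly for small $\eps$. If $v$ is harmonic, $Bv$ solves a \emph{Dirichlet} problem whose right hand side carries a factor $\eps$ and can be absorbed. This bounds a harmonic function in $C^{1,\beta}$ by its Robin data. We apply this bound to the harmonic extension of $\partial_\nu u$, and the classical Neumann estimate gives Theorem~\ref{thm:S}. A single compactness argument then proves both concavity theorems, in the interior and near the boundary at once.

Estimates that are uniform in $\alpha$ have been obtained before in several ways. Crasta and Fragal\`a \cite{CF} work in Sobolev spaces of high order. Ye and Zhang \cite{YZ} bound the gradient, the Hessian and the double normal derivative in turn, by auxiliary functions and barriers. The closest result to Theorem~\ref{thm:S} is due to Shi, Sun and Zhang \cite{SSZ}. They prove the same inequality for operators $a^{ij}\partial_{ij}$ on $C^{3,\beta}$ domains, $n\ge3$, by Fourier analysis in a half-space and localization, and they use it to prove concavity for Robin $2$-Hessian problems. Our Lemma~\ref{lem:C1} is a global form, for the Laplacian, of an estimate that Dong, Li and Zhao \cite[Theorem~1.4]{DLZ} prove for variable coefficients by Campanato's method. We use none of these results. The elliptic estimates that we quote are textbook ones in which no Robin parameter appears.

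Some of the individual steps have earlier sources. Treating an oblique condition as a Dirichlet condition for a first order expression in the solution is an old device; see \cite{Lie} for the general theory. The doubling of variables in Lemma~\ref{lem:C0} is standard for viscosity solutions; see for instance \cite{IL}. The observation that the harmonic extension of $\partial_\nu u$ again solves a Robin problem is taken from \cite{YZ}. The boundary case in Section~\ref{sec:conc} is a sequential form of an argument of Korevaar \cite{Kor}, which was adapted to Robin problems in \cite{CF}.

Section~\ref{sec:T} proves Theorem~\ref{thm:S} and applies it to the torsion function. Section~\ref{sec:E} treats the eigenfunction, and Section~\ref{sec:conc} proves Theorems~\ref{thm:T} and~\ref{thm:E}.

\section{Estimates for the Robin Torsion Problem}\label{sec:T}

\subsection{Notation and classical estimates}\label{ss:not}
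We write
\[
[u]_\beta=\sup_{x\ne y\in\Ob}\frac{|u(x)-u(y)|}{|x-y|^\beta},\qquad
\|u\|_{k,\beta}=\sum_{|\gamma|\le k}\bigl(\|D^\gamma u\|_{L^\infty(\Omega)}+[D^\gamma u]_\beta\bigr),
\]
and $\|\cdot\|_{k,\beta;\pO}$ for the norm of $C^{k,\beta}(\pO)$. For $k\in\{2,3\}$, a nonempty connected open set $\Omega$ has \emph{$C^{k,\beta}$ bound $K$} if, after a translation, there is a function $\rho$ with
\begin{equation}\label{eq:rho}
\Omega=\{\rho<0\}\subset\{|x|<K\},\qquad\|\rho\|_{C^{k,\beta}(\R^n)}\le K,\qquad|\rho|+|D\rho|\ge K^{-1}\ \text{ in }\R^n.
\end{equation}
This is equivalent to the usual control of the diameter, the radius of the boundary charts and the norms of the chart functions: one can take for $\rho$ a smooth truncation of the signed distance. Note that $\min\rho\le-1/K$, so $\Omega$ contains a ball of radius $K^{-2}$. Constants $C$ depend only on $n,\beta,K$.

We use three Schauder estimates from \cite{GT}. The domain has $C^{2,\beta}$ bound $K$, except in the case $k=3$ of \eqref{eq:D}, where it has $C^{3,\beta}$ bound $K$:
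\begin{align}
\|u\|_{k,\beta}&\le C\bigl(\|\Delta u\|_{k-2,\beta}+\|u\|_{k,\beta;\pO}\bigr),\qquad k=2,3,\label{eq:D}\\
\|u\|_{1,\beta}&\le C\bigl(\|F\|_{0,\beta}+\|u\|_{1,\beta;\pO}\bigr)\qquad\text{if }\Delta u=\operatorname{div}F,\label{eq:div}\\
\|u\|_{2,\beta}&\le C\bigl(\|\Delta u\|_{0,\beta}+\|\partial_\nu u\|_{1,\beta;\pO}+\|u\|_{L^\infty(\Omega)}\bigr).\label{eq:N}
\end{align}
Each holds for all $u$ in the space on its left. The Dirichlet problems in \eqref{eq:D} and \eqref{eq:div} are also uniquely solvable in that space, for data in the spaces on the right. See \cite[Theorems 3.7, 6.6, 6.14 and 6.19]{GT} for \eqref{eq:D}, \cite[Theorems 8.16, 8.33 and 8.34]{GT} for \eqref{eq:div}, and \cite[Theorem 6.30]{GT} for \eqref{eq:N}. We also use the interpolation inequality
\begin{equation}\label{eq:I}
\|u\|_{0,\beta}\le\delta\|u\|_{2,\beta}+C_\delta\|u\|_{L^2(\Omega)},\qquad\delta>0,
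\end{equation}
which follows from \cite[Lemma 6.35]{GT} on comparing $u$ with its averages over small balls intersected with $\Omega$. Finally, it is classical that the Dirichlet solutions, and the Robin solutions for each fixed $\alpha$, are positive in $\Omega$ and belong to $C^{2,\beta}(\Ob)$; see \cite[Theorems 6.14 and 6.31]{GT} and \cite{Lie}.

Let $X=(X^1,\dots,X^n)$ be the harmonic extension of $\nu=D\rho/|D\rho|$ from $\pO$ to $\Ob$. By \eqref{eq:div} we have $\|X\|_{1,\beta}\le C$, so $X$ has a Lipschitz constant $L\le C$ on $\Ob$. For $\eps>0$ put
\[
Bz=z+\eps\langle X,Dz\rangle .
\]

\subsection{The H\"older estimate}

\begin{lemma}\label{lem:C0}
If $\eps L\le\frac12$, then $\|z\|_{0,\beta}\le2\|Bz\|_{0,\beta}$ for all $z\in C^{1,\beta}(\Ob)$.
\end{lemma}

\begin{proof}
If a function $\phi$ attains its maximum over $\Ob$ at $x$ and is $C^1$ near $x$, then
\begin{equation}\label{eq:max}
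\langle X,D\phi\rangle(x)\ge0.
\end{equation}
Indeed, $D\phi(x)=0$ if $x\in\Omega$, and $X(x)=\nu(x)$ if $x\in\pO$. Taking $\phi=\pm z$ gives $\sup|z|\le\sup|Bz|$.

Let $M=[z]_\beta$, which we may assume positive. Since $z$ is Lipschitz and $\beta<1$, there are $x\ne y$ in $\Ob$ with $z(x)-z(y)=M|x-y|^\beta$. Then $z-M|\cdot-y|^\beta$ is maximal at $x$, and $-z-M|x-\cdot|^\beta$ is maximal at $y$. With $p=\beta M|x-y|^{\beta-2}(x-y)$, inequality \eqref{eq:max} gives
\[
\langle X,Dz\rangle(x)\ge\langle X(x),p\rangle,\qquad\langle X,Dz\rangle(y)\le\langle X(y),p\rangle.
\]
Therefore
\[
Bz(x)-Bz(y)\ge M|x-y|^\beta+\eps\langle X(x)-X(y),p\rangle\ge(1-\eps L)M|x-y|^\beta,
\]
and so $M\le2[Bz]_\beta$.
\end{proof}

\subsection{The gradient estimate}

\begin{lemma}\label{lem:C1}
There is $\eps_*=\eps_*(n,\beta,K)\in(0,1]$ such that, for $0<\eps\le\eps_*$, every harmonic function $v\in C^{2,\beta}(\Ob)$ satisfies
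\[
\|v\|_{1,\beta}\le C\|v+\eps\partial_\nu v\|_{1,\beta;\pO}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the vector field with components $F^i=\sum_k\partial_iX^k\,\partial_kv$, so that $\|F\|_{0,\beta}\le C\|v\|_{1,\beta}$. The function $Bv$ belongs to $C^{1,\beta}(\Ob)$ and is smooth in $\Omega$. Since $v$ and $X$ are harmonic,
\[
B(\partial_iv)=\partial_i(Bv)-\eps F^i,\qquad
\Delta(Bv)=2\eps\sum_{i,k}\partial_iX^k\,\partial_{ik}v=2\eps\operatorname{div}F.
\]
Let $\eps L\le\frac12$. We apply Lemma~\ref{lem:C0} to $v$ and to each $\partial_iv$, and then \eqref{eq:div} to $Bv$. This gives
\[
\|v\|_{1,\beta}\le2\|Bv\|_{1,\beta}+C\eps\|F\|_{0,\beta}\le C\|Bv\|_{1,\beta;\pO}+C\eps\|v\|_{1,\beta}.
\]
For small $\eps$ the last term is absorbed on the left. On $\pO$ we have $Bv=v+\eps\partial_\nu v$.
\end{proof}

\subsection{The second order derivative estimate}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
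Take $\alpha_*=1/\eps_*$, and put $\eps=1/\alpha$ and $N=\|\Delta u\|_{0,\beta}+\eps\|g\|_{2,\beta;\pO}$. Let $U$ solve
\[
\Delta U=\Delta u\quad\text{in }\Omega,\qquad U=\eps g\quad\text{on }\pO.
\]
Then $\|U\|_{2,\beta}\le CN$ by \eqref{eq:D}. The function $v=\alpha(U-u)$ is harmonic, and on $\pO$
\[
v=g-\alpha u=\partial_\nu u,\qquad v+\eps\partial_\nu v=\partial_\nu u+\partial_\nu(U-u)=\partial_\nu U.
\]
The second identity and Lemma~\ref{lem:C1} give $\|v\|_{1,\beta}\le CN$. The first identity then gives $\|\partial_\nu u\|_{1,\beta;\pO}\le CN$. Also $|u|=|U-\eps v|\le CN$ in $\Omega$. Now \eqref{eq:N} yields $\|u\|_{2,\beta}\le CN$.
\end{proof}

In particular, with $g=0$, we obtain on any domain with $C^{2,\beta}$ bound $K$
\begin{equation}\label{eq:bT}
\|u^{T,\alpha}\|_{2,\beta}\le C\qquad\text{for }\alpha\ge\alpha_*.
\end{equation}

\begin{proof}[Proof of \eqref{eq:rateT}]
On a domain with $C^{3,\beta}$ bound $K$, \eqref{eq:D} gives $\|u^{T,D}\|_{3,\beta}\le C$. The difference $u^{T,\alpha}-u^{T,D}$ is harmonic, and its Robin datum $g=-\partial_\nu u^{T,D}$ satisfies $\|g\|_{2,\beta;\pO}\le C$. Apply Theorem~\ref{thm:S}.
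\end{proof}

\section{Estimates for the Robin Eigenfunction Problem}\label{sec:E}

\subsection{The uniform bound}
By the Rayleigh principle, and since $\Omega$ contains a ball of radius $K^{-2}$, we have $0<\lambda^\alpha\le\lambda^D\le C$. Theorem~\ref{thm:S} therefore gives $\|u^{E,\alpha}\|_{2,\beta}\le C\|u^{E,\alpha}\|_{0,\beta}$, and \eqref{eq:D} gives the same for $u^{E,D}$. By \eqref{eq:I} and the normalization,
\begin{equation}\label{eq:bE}
\|u^{E,\alpha}\|_{2,\beta}+\|u^{E,D}\|_{2,\beta}\le C\qquad\text{for }\alpha\ge\alpha_*.
\end{equation}

\subsection{The Dirichlet limit}
We let the domain vary along with $\alpha$. This is what makes the thresholds depend on the domain only through the stated bounds.

Let $\Omega_j=\{\rho_j<0\}$ be domains satisfying \eqref{eq:rho} with $k=2$. Along a subsequence, $\rho_j\to\rho$ in $C^2_{\rm loc}(\R^n)$. The set $\Omega=\{\rho<0\}$ is nonempty because $\min\rho_j\le-1/K$, and it satisfies \eqref{eq:rho}. In particular $\pO=\{\rho=0\}$ is a compact $C^{2,\beta}$ hypersurface across which $\rho$ changes sign. It follows that:
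\begin{itemize}
\item for large $j$, $\Omega_j$ contains any given compact subset of $\Omega$ and lies in any given neighborhood of $\Ob$;
\item every point of $\pO$ is a limit of points of $\pO_j$.
\end{itemize}
The components of $\Omega$ are at positive distance from each other and the $\Omega_j$ are connected, so the first property shows that $\Omega$ is connected. It also shows that the measure of the symmetric difference of $\Omega_j$ and $\Omega$ tends to zero. We write $\Omega_j\to\Omega$.

Functions that are uniformly bounded in $C^{2,\beta}(\Ob_j)$ have extensions that are uniformly bounded in $C^{2,\beta}(\R^n)$ \cite[Lemma 6.37]{GT}. A subsequence of the extensions converges in $C^2_{\rm loc}(\R^n)$. Convergence of functions on $\Omega_j$ is meant in this sense, and we pass to subsequences without relabeling.

\begin{lemma}\label{lem:lim}
Let $\Omega_j\to\Omega$ and $\alpha_j\to\infty$, and mark the solutions on $\Omega_j$ by the index $j$. Along a subsequence,
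\[
u_j^{T,\alpha_j}\to u^{T,D},\qquad u_j^{E,\alpha_j},\,u_j^{E,D}\to u^{E,D},\qquad\lambda_j^{\alpha_j},\,\lambda_j^D\to\lambda^D,
\]
where the limits, restricted to $\Ob$, are the Dirichlet solutions on $\Omega$.
\end{lemma}

\begin{proof}
Let $u_j$ be any of the three sequences of functions. By \eqref{eq:bT} and \eqref{eq:bE} we may assume that $u_j\to u$ and that the eigenvalues converge. The boundary condition gives $|u_j|\le C/\alpha_j$ on $\pO_j$, so $u=0$ on $\pO$. The equation, the inequality $u_j\ge0$ and the normalization pass to the limit. This identifies $u$ and the limit of the eigenvalues, since the only nonnegative normalized Dirichlet eigenfunction is the first one.
\end{proof}

\subsection{The convergence rate}
This subsection is not needed for Theorems~\ref{thm:T} and~\ref{thm:E}.

\begin{proof}[Proof of \eqref{eq:rateE}]
Put $v=u^{E,\alpha}-u^{E,D}$, $\mu=\lambda^\alpha-\lambda^D$ and $q=-\partial_\nu u^{E,D}$. Then
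\begin{equation}\label{eq:v}
\begin{cases}
-\Delta v=\lambda^\alpha v+\mu u^{E,D}&\text{in }\Omega,\\
\partial_\nu v+\alpha v=q&\text{on }\pO,
\end{cases}
\qquad\int_\Omega v\,(u^{E,\alpha}+u^{E,D})\,dx=0.
\end{equation}
By \eqref{eq:bE} and the case $k=3$ of \eqref{eq:D}, $\|q\|_{2,\beta;\pO}\le C$. Theorem~\ref{thm:S} and \eqref{eq:I} give
\begin{equation}\label{eq:m}
\|v\|_{2,\beta}\le C(m+\alpha^{-1}),\qquad\text{where }m=\|v\|_{L^2(\Omega)}+|\mu|.
\end{equation}
It remains to find $\alpha_1$ and $C$ such that $\alpha m\le C$ for $\alpha\ge\alpha_1$.

If there are none, we can find domains $\Omega_j\to\Omega$ with $C^{3,\beta}$ bound $K$ and parameters $\alpha_j\to\infty$ such that $\alpha_jm_j\to\infty$. By \eqref{eq:m}, $V_j=v_j/m_j$ is bounded in $C^{2,\beta}(\Ob_j)$. So we may assume that $V_j\to V$ and $\mu_j/m_j\to\sigma$, with
\[
\|V\|_{L^2(\Omega)}+|\sigma|=1.
\]
On $\pO_j$ we have $|V_j|\le C(\alpha_jm_j)^{-1}+C\alpha_j^{-1}\to0$. Divide \eqref{eq:v} by $m_j$ and use Lemma~\ref{lem:lim} to get
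\[
-\Delta V=\lambda^DV+\sigma u^{E,D}\ \text{ in }\Omega,\qquad V=0\ \text{ on }\pO,\qquad\int_\Omega Vu^{E,D}\,dx=0.
\]
Testing the equation with $u^{E,D}$ gives $\sigma=0$. Since $\lambda^D$ is simple, $V$ is then a multiple of $u^{E,D}$, and orthogonality forces $V=0$. This contradiction completes the proof of Theorem~\ref{thm:rate}.
\end{proof}

\section{From uniform estimates to concavity}\label{sec:conc}

Let $\theta=\frac12$ for the torsion problem and $\theta=1$ for the eigenvalue problem. For a positive function $u$ set
\[
Q[u]=\theta\,\frac{Du\otimes Du}{u}-D^2u .
\]
In the two cases we have, respectively,
\begin{equation}\label{eq:Q}
D^2(-\sqrt u)=\frac{Q[u]}{2\sqrt u},\qquad D^2(-\log u)=\frac{Q[u]}{u}.
\end{equation}
As in \cite{YZ}, we start from the classical result for the Dirichlet problem. We recall how it follows from the literature.

\begin{lemma}[Dirichlet concavity]\label{lem:Dir}
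If $\Omega$ is a bounded convex $C^{2,\beta}$ domain, then $Q[u^{T,D}]$ and $Q[u^{E,D}]$ are positive definite at every point of $\Omega$.
\end{lemma}

\begin{proof}
The functions $\phi=-\sqrt{u^{T,D}}$ and $\phi=-\log u^{E,D}$ are convex \cite{ML,Ken,BL}. They solve $\Delta\phi=b(\phi,D\phi)>0$, with $b(t,p)=-(\frac12+|p|^2)/t$ and $b(t,p)=\lambda^D+|p|^2$ respectively. By \cite{CaF,KL}, a smooth convex solution of such an equation has a Hessian of constant rank provided that $1/b$ is convex in $t$, as it is here. The rank is $n$, because $\phi-\delta|x|^2$ has an interior minimum for small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:T} and~\ref{thm:E}]
The Robin solutions are uniformly bounded by \eqref{eq:bT} and \eqref{eq:bE}. In view of \eqref{eq:Q}, it is enough to find $\alpha_0,c>0$, depending only on $n,\beta,K,\kappa_0$, such that they satisfy $Q\ge cI$ in $\Omega$ for $\alpha\ge\alpha_0$.

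Suppose that there are no such constants. Then for each $j$ there are a domain $\Omega_j$ satisfying the hypotheses, a Robin solution $u_j$ on $\Omega_j$ with parameter $\alpha_j\ge j$, a point $x_j\in\Omega_j$ and a unit vector $\xi_j$ such that
\begin{equation}\label{eq:bad}
0\le\theta\,\frac{\langle Du_j(x_j),\xi_j\rangle^2}{u_j(x_j)}\le\langle D^2u_j(x_j)\xi_j,\xi_j\rangle+\frac1j.
\end{equation}
By Lemma~\ref{lem:lim} we may assume that $\Omega_j\to\Omega$, $x_j\to x_0\in\Ob$, $\xi_j\to\xi$ and $u_j\to u$, where $u$ is the corresponding Dirichlet solution on $\Omega$. The domain $\Omega$ is convex, and its principal curvatures are at least $\kappa_0$ because $\rho_j\to\rho$ in $C^2_{\rm loc}$. Let $j\to\infty$ in \eqref{eq:bad}, first as it stands and then after multiplying by $u_j(x_j)$. We obtain
\begin{equation}\label{eq:limit}
\langle D^2u\,\xi,\xi\rangle\ge0\qquad\text{and}\qquad\theta\langle Du,\xi\rangle^2\le u\,\langle D^2u\,\xi,\xi\rangle\qquad\text{at }x_0.
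\end{equation}

\textbf{Case 1: $x_0\in\Omega$.} The second inequality says that $\langle Q[u]\xi,\xi\rangle\le0$ at $x_0$, which contradicts Lemma~\ref{lem:Dir}.

\textbf{Case 2: $x_0\in\pO$.} Now $u(x_0)=0$, so the second inequality gives $\langle Du(x_0),\xi\rangle=0$. By the Hopf lemma $Du=-|Du|\nu\ne0$ at $x_0$, so $\xi$ is tangent to $\pO$. Differentiating $u=0$ twice along $\pO$ gives
\[
\langle D^2u\,\xi,\xi\rangle=-|Du|\,\langle D_\xi\nu,\xi\rangle\le-\kappa_0|Du|<0\qquad\text{at }x_0.
\]
This contradicts the first inequality in \eqref{eq:limit}.
\end{proof}

\end{document}
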